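\documentclass[a4paper, 11pt, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\E}{E}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mQ}{\mathfrak{Q}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\mf}{\mathfrak{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nle}{\trianglelefteq}
\newcommand{\sq}[1]{\tilde{#1}}

\begin{document}

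\title{Linked limits of irreducible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Dade and Loukaki \cite{DL} proved that any two linear limits of an irreducible character are joined by a chain of conjugations and coverings, with no bound on its length. We show that, after one conjugation, both limits are covered by their intersection. So three links always suffice, and this bound is sharp. The same conclusion holds when arbitrary irreducible characters of quasinilpotent normal subgroups are used in place of linear ones. It also holds for linear characters of non-normal subgroups satisfying Shoda's condition. Among Baer formations which contain the abelian groups and are closed under normal subgroups, we determine exactly those whose limits are unique.

\textbf{Introduction.} Groups are finite and characters are complex. We use the language of \cite{DL}. A \emph{triple} $T=(G,N,\psi)$ consists of a group $G$, a subgroup $N\nle G$, and a character $\psi\in\Irr(N)$. Its \emph{center} $\Z(T)$ is the largest normal subgroup of $G$ inside $N$ on which $\psi$ is a multiple of a $G$-invariant linear character. That character is written $\zeta^{(T)}$. A \emph{subtriple} of $T$ is a triple $T'=(G',N',\psi')$ with $G'\le G$, with $N'=G'\cap N$, and with $\psi'$ lying under $\psi$. It \emph{covers} $T$ if $G'\Z(T)=G$. Two subtriples of $T$ are \emph{equivalent} if they are joined by a finite chain of subtriples in which any two neighbors are $N$-conjugate, or else one of them covers the other.

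Let $L$ be a normal subgroup of $G$ inside $N$, and let $\theta\in\Irr(L)$ lie under $\psi$. The stabilizers of $\theta$ and the Clifford correspondent $\psi_\theta$ form a subtriple
\[ T(\theta)=(G(\theta),N(\theta),\psi_\theta), \]
called a \emph{reduction} of $T$. It is \emph{proper} if $G(\theta)<G$. It is an \emph{$\mX$-reduction}, for a class $\mX$ of groups, if $L/\Ker(\theta)\in\mX$. A triple with no proper $\mX$-reduction is \emph{$\mX$-irreducible}. An \emph{$\mX$-limit} of $T$ is an $\mX$-irreducible triple reached from $T$ by successive $\mX$-reductions. When $\mX$ is the class of abelian groups, these are the \emph{linear limits} of $T$. The Main Theorem of \cite{DL} says that all linear limits of $T$ are equivalent.

We shall replace equivalence by a direct relation. Call subtriples $T'=(G',N',\psi')$ and $T''=(G'',N'',\psi'')$ \emph{linked} if
\[ G'=(G'\cap G'')\Z(T'),\qquad G''=(G'\cap G'')\Z(T''),\qquad
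\psi'_{N'\cap N''}=\psi''_{N'\cap N''}. \]
This means that one subtriple, with ambient group $G'\cap G''$, covers both of them.

A group is \emph{quasinilpotent} if it equals its generalized Fitting subgroup. For a set $\cS$ of non-abelian simple groups, let $\mQ_\cS$ be the class of quasinilpotent groups whose non-abelian composition factors are isomorphic to members of $\cS$. Thus $\mQ_\emptyset$ is the class of nilpotent groups. Every linear limit is a $\mQ_\emptyset$-limit (Proposition \ref{Irred}).

\begin{main}
Let $\cS$ be any set of non-abelian simple groups, and let $T'$ and $T''$ be $\mQ_\cS$-limits of a triple $T=(G,N,\psi)$. Then $T'$ is linked to $(T'')^\tau$ for some $\tau\in N$, and the elements $\tau$ with this property form a single double coset $N''\tau N'$. In particular, this holds for any two linear limits of\/ $T$.
\end{main}

So the chain in \cite{DL} can always be taken to have three links. Two links do not always suffice, and three linear limits need not have a common cover, even after conjugation (Proposition \ref{Sharp}). Because the double coset is unique, the isomorphism of symplectic groups in \cite[Theorem A]{DL} can be made canonical (Corollary \ref{Canon}).

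Normality can also be relaxed. Let $\lambda$ be a linear character lying under $\psi$, defined on any subgroup $L\le N$. Call $\lambda$ a \emph{Shoda character} for $T$ if $\lambda$ and $\lambda^\sigma$ differ on $L\cap L^\sigma$ for every $\sigma\in G-G(\lambda)$. This is automatic when $L\nle G$. We shall see that exactly one $\psi_\lambda\in\Irr(N(\lambda))$ lies over $\lambda$ and under $\psi$, and that it induces $\psi$. So $T(\lambda)$ is still defined. Repeating such reductions until no proper one remains gives a \emph{Shoda limit} of $T$.

\begin{thmA}
The conclusion of the Main Theorem holds for any two Shoda limits of\/ $T$. If $G=N$, then $\psi$ is monomial if and only if the character in one, and hence in every, Shoda limit of\/ $T$ is linear.
\end{thmA}

One would most like to allow all reductions in the Main Theorem. That is impossible, and our last result locates the boundary. The definition of a Baer formation is recalled in \S\ref{Form}. Examples are the classes $\mQ_\cS$ and all saturated formations, such as the supersolvable groups, the solvable groups, and the class of all groups.

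\begin{thmB}
Let $\mX$ be a Baer formation which contains all abelian groups and is closed under taking normal subgroups. The following are equivalent.
\begin{itemize}
\item[(i)] Any two $\mX$-limits of any triple $(G,N,\psi)$ are linked after conjugating one of them by an element of $N$.
\item[(ii)] Any two $\mX$-limits of any triple are equivalent.
\item[(iii)] $\mX=\mQ_\cS$ for some $\cS$.
\end{itemize}
\end{thmB}

The last step in the proof of Theorem B uses the odd order theorem and the Schreier conjecture. Nothing else here depends on them. We make no assertion about other classes $\mX$.

The closest earlier result is that of \cite{DL}, which we do not use in proving the Main Theorem. It grew out of work of Isaacs \cite{IsaSL} and Dade \cite{DadeSL} on Berger's stabilizer limits, taken relative to a fixed nilpotent normal subgroup. We claim no priority for any overlap with that work when $N$ is nilpotent, nor for the bare fact that unrestricted stabilizer limits can differ. For the problems on monomial groups which motivated linear limits, see \cite{Lou} and the recent \cite{HH}.

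The word ``linked'' is borrowed from Bouc, who proved that genetic subgroups affording the same simple rational module of a $p$-group give linked sections after conjugation \cite[Theorem 9.6.1]{Bouc}. Bouc and Th\'evenaz \cite{BT} proved a uniqueness theorem of similar shape for minimal stabilizing bisets. Theorem A is an analogue in which the sections carry linear characters and $G$ may be larger than $N$. Our main tool is a group algebra version of Zassenhaus's butterfly lemma, which also underlies their work. It concerns idempotents whose distinct conjugates are orthogonal. Such idempotents are familiar from the strong Shoda pairs of Olivieri, del R\'io and Sim\'on \cite{ORS} and their generalization by Bakshi and Kaur \cite{BK}.

Section \ref{Gps} collects preliminaries, and \S\ref{Proj} contains the butterfly lemma. In \S\ref{Chains} we compare two chains of reductions. The Main Theorem and its sharpness are proved in \S\ref{Limits}, Theorem A in \S\ref{Shoda}, and Theorem B in \S\ref{Form}.

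\section{Groups and triples}\label{Gps}

We write $\Fit(X)$, $\E(X)$ and $\F^*(X)$ for the Fitting subgroup, the layer and the generalized Fitting subgroup of a group $X$. The following facts are standard; see \cite[X.13]{HB}.

The group $\F^*(X)$ is the product of the commuting subgroups $\Fit(X)$ and $\E(X)$. It consists of the elements which induce inner automorphisms on every chief factor of $X$, and it contains every subnormal quasinilpotent subgroup. The layer is the product of the components, that is, of the subnormal quasisimple subgroups. If $C$ is a component of $X$ and $B\nle X$, then $C\le B$ or $[C,B]=1$.

Until the end of \S\ref{Limits} we fix $\cS$ and put $\mQ=\mQ_\cS$. This class is a \emph{formation}: it is closed under quotients and subdirect products. It is also closed under normal subgroups and under products of normal subgroups. If $X\in\mQ$, then $X/\E(X)$ is nilpotent, and every subgroup containing $\E(X)$ lies in $\mQ$.

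Let $T=(G,N,\psi)$ be a triple. Its \emph{kernel} $\Ker(T)=\Ker(\zeta^{(T)})$ is the $G$-core of $\Ker(\psi)$. The group $\Z(T)/\Ker(T)$ is central in $G/\Ker(T)$. If $\theta\in\Irr(L)$ defines a reduction of $T$, then $L\cap\Ker(T)=\bigcap_{\sigma\in G}\Ker(\theta)^\sigma$. Hence, for any formation $\mX$,
\begin{equation}\label{Xred}
T(\theta)\text{ is an $\mX$-reduction via $\theta$}\iff L\Ker(T)/\Ker(T)\in\mX .
\end{equation}

Let $\F(T)/\Ker(T)$ be the largest normal $\mQ$-subgroup of $N/\Ker(T)$, and let $\E(T)/\Ker(T)$ be its layer. Both $\F(T)$ and $\E(T)$ are normal in $G$, and $\Z(T)\le\F(T)$. By \eqref{Xred} the $\mQ$-reductions of $T$ are those given by subgroups $L\le\F(T)$.

If a subtriple $T'$ covers $T$, then $\psi'=\psi_{N'}$ and $\Z(T')=G'\cap\Z(T)$; see \cite[\S5]{DL}. It follows that equivalent subtriples $T'$ and $T''$ of $T$ satisfy
\begin{equation}\label{Invts}
[N':\Z(T')]=[N'':\Z(T'')]\qquad\text{and}\qquad G'N=G''N .
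\end{equation}

\begin{lemma}\label{OneStep}
If\/ $T'=T(\theta)$ is a reduction of\/ $T$, then $\Z(T)\le\Z(T')$ and $\Ker(T)\le\Ker(T')$. If it is a $\mQ$-reduction, then
\[ \E(T)\le\F(T)\cap G'\le\F(T'). \]
\end{lemma}
\begin{proof}
Let $L$ be the domain of $\theta$, and use bars for images modulo $\Ker(T)$. Then $\theta$ is a character of $\bar L$. It is fixed by every element whose image lies in $\bar L$ or centralizes $\bar L$. So $\Z(T)\le N'$. Since $\psi'$ is a multiple of $\zeta^{(T)}$ on $\Z(T)$, the first statement follows.

If $L\le\F(T)$, then each component of $\overline{\F(T)}$ lies in $\bar L$ or centralizes it. So $\E(T)\le G'$. The image of $\F(T)\cap G'$ modulo $\Ker(T)$ therefore lies in $\mQ$. Hence so does its image modulo $\Ker(T')$, which is normal in $G'/\Ker(T')$.
\end{proof}

The next result is the usual Hall--Higman argument; compare \cite[\S7]{DL}.

\begin{proposition}\label{Irred}
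\textup{(a)} A triple with no proper linear reduction is $\mQ_\emptyset$-irreducible. Hence every linear limit is a $\mQ_\emptyset$-limit.

\textup{(b)} Let $T$ be $\mQ$-irreducible. Then $\F(T)/\E(T)\Z(T)$ is abelian. The unique $\phi\in\Irr(\F(T))$ under $\psi$ is $G$-invariant and vanishes outside $\E(T)\Z(T)$.
\end{proposition}
\begin{proof}
We may assume that $\Ker(T)=1$. Put $Z=\Z(T)$ and $Q=\Fit(N)$. In both parts, every abelian normal subgroup of $G$ inside $N$ lies in the central subgroup $Z$. If $Q$ had class $c\ge3$, then the $(c-1)$-st term of its lower central series would be abelian and not central. So $[Q,Q]\le Z$. Also $\Z(L)=Z$ whenever $L\nle G$ and $Z\le L\le Q$.

Suppose that $\phi$ is an irreducible character lying over $\zeta^{(T)}$, and that $\sigma,\rho$ lie in its domain with $1\ne[\sigma,\rho]\in Z$. Then $\phi(\sigma)=\phi(\sigma^\rho)=\phi(\sigma)\zeta^{(T)}([\sigma,\rho])$. Since $\zeta^{(T)}$ is faithful, $\phi(\sigma)=0$.

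For (a), let $L\le Q$ be normal in $G$. By the above, every irreducible character of $LZ$ over $\zeta^{(T)}$ vanishes outside $Z$. So there is only one, and it is $G$-invariant. Its restriction to $L$ is the only irreducible character of $L$ under $\psi$.

For (b), note that $\F(T)=Q\E(T)$ and $[Q,\E(T)]=1$. This gives the first statement. The character $\phi$ is invariant, and so unique, because $T(\phi)$ is not proper. An element of $\F(T)-\E(T)\Z(T)$ has the form $\sigma\sigma'$ with $\sigma\in Q-Z$ and $\sigma'\in\E(T)$. Some $\rho\in Q$ satisfies $1\ne[\sigma,\rho]=[\sigma\sigma',\rho]\in Z$. So $\phi(\sigma\sigma')=0$.
\end{proof}

\section{Projections}\label{Proj}

Fix a triple $T=(G,N,\psi)$ and a unitary left $\CC N$-module $V$ affording $\psi$. Give $\CC G$ the conjugate-linear involution with $\sigma^*=\sigma^{-1}$ for $\sigma\in G$. A \emph{projection} is an element $e=e^*=e^2\ne0$. A projection in $\CC N$ acts on $V$ as the orthogonal projection onto $eV$. For $x\in\CC G$ and $H\le G$, let $x|_H\in\CC H$ be obtained from $x$ by deleting the terms outside $H$.

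Write $G(e)$ for the centralizer in $G$ of a projection $e$. We call $e$ \emph{$G$-separated} if
\[ e\sigma e=0\qquad\text{for all }\sigma\in G-G(e). \]
Equivalently, the distinct $G$-conjugates of $e$ are orthogonal.

For an irreducible character $\theta$ of a subgroup $L$, let $e_\theta$ be the corresponding central idempotent of $\CC L$. If $L\nle G$, then $e_\theta$ is $G$-separated and $G(e_\theta)=G(\theta)$.

\begin{lemma}\label{Sep}
Let $e$ be $G$-separated, and put $H=G(e)$.
\begin{itemize}
\item[(a)] The element $e$ is central in $\CC H$, and $exe=(x|_H)e$ for all $x\in\CC G$.
\item[(b)] If $f\in\CC H$ is $H$-separated and $ef\ne0$, then $ef$ is $G$-separated and $G(ef)=H(f)$.
\item[(c)] If $e\in\CC N$ and $eV\ne0$, then $eV$ is an irreducible $\CC[H\cap N]$-module which induces $V$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t(x)$ be the coefficient of $1$ in $x$. Then $t$ is a trace, so $t(e\sigma)=t(e\sigma e)=0$ for $\sigma\notin H$. Hence $e\in\CC H$, and (a) follows.

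In (b) the projections $e$ and $f$ commute, and $H(f)$ centralizes $ef$. The product $ef\sigma ef$ vanishes for $\sigma\notin H$ because $e\sigma e=0$. It vanishes for $\sigma\in H-H(f)$ because $f\sigma f=0$. No such $\sigma$ can centralize $ef$.

In (c) the algebra $e\CC Ne=\CC[H\cap N]e$ acts irreducibly on $eV$. The translates of $eV$ by the different cosets of $H\cap N$ in $N$ are pairwise orthogonal, and they span $V$.
\end{proof}

In case (c) we obtain a subtriple $T(e)=(H,H\cap N,\psi_e)$, where $eV$ affords $\psi_e$. For a reduction we have $T(e_\theta)=T(\theta)$. If $f\in\CC[H\cap N]$ is $H$-separated and $feV\ne0$, then $T(ef)=[T(e)](f)$.

Let $e$ and $f$ be projections with $ef\ne0$. Then $efe=(ef)(ef)^*$ is non-zero and self-adjoint. Choose a real polynomial which vanishes at $0$ and equals $1$ at each non-zero eigenvalue of $efe$ in the regular representation. Its value at $efe$ is a projection, which we denote by $u(e,f)$. Here is the butterfly lemma.

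\begin{lemma}\label{Butterfly}
Let $e$ and $f$ be $G$-separated with $ef\ne0$. Put $H=G(e)$ and $K=G(f)$, and let $A$ be a normal subgroup of $H$ with $e\in\CC A$. Then $u=u(e,f)$ is a polynomial without constant term in $(f|_H)e$. It is centralized by $H\cap K$, and
\[ u\sigma u=0\qquad\text{for all }\sigma\in G-(H\cap K)A. \]
\end{lemma}
\begin{proof}
We have $efe=(f|_H)e$ by Lemma \ref{Sep}(a), and $H\cap K$ centralizes both $e$ and $f$. Put $J=(H\cap K)A$. Since $f\in\CC K$, we have $u\in\CC J$. Also $u$ lies in both $ef\,\CC G$ and $\CC G\,fe$. Two more applications of Lemma \ref{Sep}(a) give
\[ u\sigma u\in ef\,\CC G\,fe\subseteq e\,\CC K\,e=\CC[H\cap K]e\subseteq\CC J \]
for every $\sigma\in G$. On the other hand, $u\sigma u$ is supported on $J\sigma J$. This double coset is disjoint from $J$ when $\sigma\notin J$.
\end{proof}

The next lemma will finish the proofs of both the Main Theorem and Theorem A.

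\begin{lemma}\label{Link}
Let $T'=T(e)$ and $T''=T(f)$, where $e,f\in\CC N$ are $G$-separated and act non-trivially on $V$.
\begin{itemize}
\item[(a)] For some $\tau\in N$, the space $eV$ is not orthogonal to $f^\tau V$.
\item[(b)] Suppose that $eV$ is not orthogonal to $fV$, that $G'=(G'\cap G'')\Z(T')$, and that $G''=(G'\cap G'')\Z(T'')$. Then $T'$ and $T''$ are linked.
\item[(c)] The elements $\tau\in N$ such that $T'$ is linked to $(T'')^\tau$ form at most one double coset $N''\tau N'$.
\end{itemize}
\end{lemma}
\begin{proof}
The spaces $f^\tau V=\tau^{-1}fV$ span $V$, which gives (a).

In (b) we have $N'=(N'\cap N'')\Z(T')$, and $\Z(T')$ acts on $eV$ by scalars. So $eV$ is irreducible under $N'\cap N''$. So is $fV$. Multiplication by $e$ is a non-zero homomorphism $fV\to eV$ of modules for this group, and hence is an isomorphism.

The set in (c) is a union of double cosets. Each of them contributes a positive integer to Mackey's formula for $\langle(\psi')^N,(\psi'')^N\rangle=\langle\psi,\psi\rangle=1$.
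\end{proof}

\section{Chains}\label{Chains}

Let $T=T_0,T_1,\dots,T_m$ be a chain in which each $T_i=T_{i-1}(\theta_i)$ is a $\mQ$-reduction of its predecessor. Write $T_i=(G_i,N_i,\psi_i)$. Abbreviate $\Ker(T_i)$, $\Z(T_i)$, $\zeta^{(T_i)}$, $\E(T_i)$, $\F(T_i)$ to $R_i$, $Z_i$, $\zeta_i$, $E_i$, $F_i$. Put $e_0=e_{\zeta_0}$ and $A_0=Z_0$. For $i\ge1$ put
\[ d_i=e_{i-1}e_{\theta_i},\qquad e_i=d_ie_{\zeta_i},\qquad A_i=(F_{i-1}\cap G_i)Z_i . \]

By Lemma \ref{Sep} and induction, $d_i$ and $e_i$ are $G$-separated, and $T(d_i)=T(e_i)=T_i$. The spaces $V_i=e_iV=d_iV$ decrease as $i$ increases. The subgroup $R_i$ acts trivially on $V_i$, and indeed $\rho e_i=e_i$ for $\rho\in R_i$.

Lemma \ref{OneStep} shows that $A_i$ is a normal subgroup of $G_i$ inside $F_i$. We claim that
\begin{equation}\label{Supp}
e_i\in\CC A_i\quad(i\ge0)\qquad\text{and}\qquad d_i\in\CC F_{i-1}\quad(i\ge1).
\end{equation}
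Indeed, if $e_{i-1}\in\CC A_{i-1}$, then $d_i\in\CC F_{i-1}$. Also $d_i\in\CC G_i$ by Lemma \ref{Sep}(a). So $e_i\in\CC A_i$.

Now take a second such chain $T=\sq T_0,\sq T_1,\dots,\sq T_n$, and mark all its associated objects with tildes. For the rest of this section we assume that
\begin{equation}\label{Meet}
V_m\text{ is not orthogonal to }\sq V_n .
\end{equation}
Then no $V_i$ is orthogonal to any $\sq V_j$. In particular $e_i\sq d_j\ne0$. Since \eqref{Meet} is symmetric, our results remain true when the two chains are exchanged.

We first show that neither chain can destroy a component which appears in the other. This is trivial when $\cS$ is empty.

\begin{proposition}\label{Layer}
$E_i\le(G_i\cap\sq G_j)R_i$ for all $i$ and $j$.
\end{proposition}
\begin{proof}
We use induction on $i+j$. The case $j=0$ is trivial, so let $j\ge1$. Use bars for images modulo $R_i$, and put
\[ D=G_i\cap\sq G_j,\qquad X=G_i\cap\sq G_{j-1},\qquad B=G_i\cap\sq F_{j-1}\nle X. \]
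Let $C$ be a component of $\bar F_i$. We must show that $C\le\bar D$. By induction $C\le\bar X$. Since $C$ is subnormal in $\bar G_i$, it is a component of $\bar X$. So $C\le\bar B$ or $[C,\bar B]=1$.

Suppose that $C\le\bar B$. The group $B/(B\cap\sq E_{j-1})$ is nilpotent and $C$ is perfect. So $C$ lies in the image of $B\cap\sq E_{j-1}$. That image lies in $\bar D$, because $\sq E_{j-1}\le\sq G_j$ by Lemma \ref{OneStep}.

From now on suppose that $[C,\bar B]=1$. By \eqref{Supp} and Lemma \ref{Butterfly}, the projection $u=u(e_i,\sq d_j)$ lies in $\CC B\,e_i$. Let $\sigma\in G_i$ have its image in $C$. Then $\sigma$ centralizes $\CC B\,e_i$, since $\rho e_i=e_i$ for $\rho\in R_i$. So $u\sigma u=\sigma u\ne0$. Lemma \ref{Butterfly} now gives $\sigma\in DA_i$. Thus
\[ C\le\bar D\bar A_i . \]

Put $M=1$ if $i=0$, and let $M$ be the image of $E_{i-1}$ otherwise. Then $M\nle\bar G_i$, we have $M\le\bar A_i$, and $\bar A_i/M$ is nilpotent. Furthermore $M\le\bar D$. Indeed, for $i\ge1$ the induction hypothesis and the inclusions $R_{i-1}\le E_{i-1}\le G_i$ give
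\[ E_{i-1}=(E_{i-1}\cap\sq G_j)R_{i-1}\le DR_i . \]

If $C\le\bar A_i$, then $C\le M\le\bar D$, because $C$ is perfect. Otherwise $[C,\bar A_i]=1$. Put $Y=\bar D\cap C\bar A_i$. Then $M\le Y$ and $Y\bar A_i=C\bar A_i$. Let $Y^\infty$ be the last term of the derived series of $Y$. Since $C\bar A_i/\bar A_i$ is perfect, we have $Y^\infty\bar A_i=C\bar A_i$. Since $C\bar A_i/CM$ is nilpotent, we have $Y^\infty\le Y\cap CM=(Y\cap C)M$. Therefore
\[ C=(Y\cap C)(C\cap\bar A_i). \]
The second factor is central in $C$. So $C=[C,C]\le Y\le\bar D$.
\end{proof}

The irreducibility of a limit will be used through the following lemma.

\begin{lemma}\label{Rigid}
Let $T'=(G',N',\psi')$ be $\mQ$-irreducible, let $F=\F(T')$, and let $\phi\in\Irr(F)$ lie under $\psi'$. If $u\in\CC Fe_\phi$ is a $G'$-separated projection centralized by $\E(T')\Z(T')$, then $u=e_\phi$.
\end{lemma}
\begin{proof}
The distinct $F$-conjugates of $u$ are orthogonal. Their sum is a non-zero central idempotent of the simple algebra $\CC Fe_\phi$, and so equals $e_\phi$. Any $G'$-conjugate of $u$ also lies in $\CC Fe_\phi$. It cannot be orthogonal to all the $F$-conjugates, so it is one of them. Hence $G'=G'(u)F$.

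The subgroup $F(u)=F\cap G'(u)$ is normal in $G'(u)$. It contains $\E(T')\Z(T')$, so it is normal in $F$ by Proposition \ref{Irred}(b). Thus $F(u)\nle G'$. Since $T'$ is $\mQ$-irreducible, $\phi$ is homogeneous on $F(u)$. By Lemma \ref{Sep}(a), $u$ is a central idempotent of $\CC F(u)$. So it acts as $0$ or as $1$ on the simple $\CC Fe_\phi$-module. That module is faithful, and hence $u=e_\phi$.
\end{proof}

\begin{proposition}\label{Cover}
If\/ $T_m$ is $\mQ$-irreducible, then $G_m=(G_m\cap\sq G_j)Z_m$ for all $j$.
\end{proposition}
\begin{proof}
Let $\phi$ be the irreducible character of $F_m$ under $\psi_m$, and put $e=e_\phi$. The projection $e_m$ is central in $\CC F_m$ and acts as the identity on $V_m$. So $e=e_me$. By Lemma \ref{Sep}(b), $e$ is $G$-separated, with $G(e)=G_m$ and $eV=V_m$. By Proposition \ref{Irred}(b), it lies in $\CC[E_mZ_m]$.

We use induction on $j$, the case $j=0$ being trivial. So suppose that $G_m=XZ_m$, where $X=G_m\cap\sq G_{j-1}$. Since $Z_m/R_m$ is central, the image in $G_m/R_m$ of any normal subgroup of $X$ is normal. This applies to
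\[ B_0=G_m\cap\sq R_{j-1}\qquad\text{and}\qquad B=G_m\cap\sq F_{j-1}. \]

The group $B_0$ commutes with $e$ and acts trivially on $\sq V_{j-1}$. So it acts trivially on the non-zero subspace $e\sq V_{j-1}$ of $V_m$. Because $B_0R_m\nle G_m$, its fixed space in $V_m$ is an $N_m$-submodule, and hence is all of $V_m$. Therefore $B_0\le R_m$.

Proposition \ref{Layer}, with the chains exchanged, gives $\sq E_{j-1}\le X\sq R_{j-1}$. Hence $\sq E_{j-1}\le B\sq R_{j-1}$. So $B/B_0\cong B\sq R_{j-1}/\sq R_{j-1}$ is a subgroup of a $\mQ$-group containing the layer, and thus lies in $\mQ$. It follows that $BR_m/R_m$ is a normal $\mQ$-subgroup of $G_m/R_m$. That is, $B\le F_m$.

Now $u=u(e,\sq d_j)$ lies in $\CC B\,e\subseteq\CC F_me$, by \eqref{Supp} and Lemma \ref{Butterfly}. Put $J=(G_m\cap\sq G_j)Z_m$. This group contains $E_mZ_m$ by Proposition \ref{Layer}. It centralizes $u$, since $G_m\cap\sq G_j$ does, and since $Z_m$ centralizes all of $\CC G_me$. Lemma \ref{Butterfly}, with $A=E_mZ_m$, says that $u\sigma u=0$ for $\sigma\notin J$. So $u$ is $G_m$-separated, with centralizer exactly $J$. Lemma \ref{Rigid} gives $u=e$. Hence $J=G_m$.
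\end{proof}

\section{Limits}\label{Limits}

We can now prove the Main Theorem.

\begin{theorem}\label{MainThm}
If\/ $T'$ and $T''$ are $\mQ$-limits of\/ $T$, then the elements $\tau\in N$ such that $T'$ is linked to $(T'')^\tau$ form exactly one double coset $N''\tau N'$.
\end{theorem}
\begin{proof}
Choose chains as in \S\ref{Chains} with $T_m=T'$ and $\sq T_n=T''$. By Lemma \ref{Link}(a) we may conjugate the second chain by an element of $N$ so that \eqref{Meet} holds. Proposition \ref{Cover} gives $G'=(G'\cap G'')\Z(T')$. With the chains exchanged, it gives $G''=(G'\cap G'')\Z(T'')$. Now apply Lemma \ref{Link}(b,c).
\end{proof}

The statement about linear limits follows from Proposition \ref{Irred}(a).

\begin{corollary}\label{Canon}
Two $\mQ$-limits $T'$ and $T''$ of\/ $T$ determine an isomorphism $G'/\Z(T')\to G''/\Z(T'')$, compatible with the natural maps to $G/N$, up to conjugation by elements of $N'$ and $N''$. If $N'/\Z(T')$ is abelian, then the resulting isomorphism $N'/\Z(T')\to N''/\Z(T'')$ is independent of all choices.
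\end{corollary}
\begin{proof}
Take $\tau$ as in the theorem, and put $D=G'\cap(G'')^\tau$. Both $D\cap\Z(T')$ and $D\cap\Z(T'')^\tau$ equal the center of the common cover. So $\sigma\Z(T')\mapsto\tau\sigma\tau^{-1}\Z(T'')$, for $\sigma\in D$, defines an isomorphism. Changing $\tau$ within its double coset composes this map with conjugations by elements of $N'$ and $N''$.
\end{proof}

For linear limits with $N'/\Z(T')$ nilpotent, the last map is an isomorphism of symplectic $G(\psi)/N$-groups. Indeed, conjugations and coverings preserve this structure by \cite[\S7]{DL}.

\begin{proposition}\label{Sharp}
\textup{(a)} Some triple has two linear limits which are joined by no equivalence chain with fewer than three links.

\textup{(b)} Some triple has three linear limits such that no subtriple covers an $N$-conjugate of each.
\end{proposition}
\begin{proof}
(a) First observe that a limit $T'$ of $T$ covers no subtriple $\hat T=(\hat G,\hat N,\hat\psi)$ of $T$ other than itself. For if it covers $\hat T$, then $\hat\psi(1)=\psi'(1)$ and
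\[ [N:N']\psi'(1)=\psi(1)\le[N:\hat N]\hat\psi(1). \]
So $\hat N=N'$, and $\hat G=G'\Z(\hat T)=G'$. It follows that two limits joined by a chain with at most two links are either $N$-conjugate or have a common cover.

Take $G=D_8\times S_4$ and $N=D_8\times A_4$, with $\psi$ of degree $6$. Let $U_1,U_2$ be the two four-groups in $D_8$, and let $W$ be the four-group in $A_4$. Choose $\lambda_i\in\Lin(U_i\times W)$ under $\psi$, with different restrictions to $W$. Then
\[ T(\lambda_i)=(U_i\times P_i,\ U_i\times W,\ \lambda_i), \]
where $P_1$ and $P_2$ are distinct Sylow $2$-subgroups of $S_4$. These triples are linear limits. They are not conjugate, since the $U_i\times W$ are distinct normal subgroups of $G$. Their ambient groups do not lie in $N$, but the intersection of those groups does. So they have no common cover.

(b) Let $N$ be the central product of three copies of $Q_8$, and let $\psi$ be its irreducible character of degree $8$. Put $G=N\rtimes\langle\gamma\rangle$, where $\gamma$ acts on each copy by the same automorphism of order $3$. Write $N/\Z(N)=U\times U\times U$, where $U=Q_8/\Z(Q_8)$. The subgroups
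\[ \{(x,x,1)\},\qquad\{(x,x^\gamma,1)\},\qquad\{(1,x,x)\}\qquad(x\in U) \]
are $\gamma$-invariant, are isotropic for the commutator form, and together generate $U\times U\times U$. So their inverse images $L_1,L_2,L_3$ are abelian normal subgroups of $G$ which generate $N$.

Choose $\lambda_i\in\Lin(L_i)$ under $\psi$. Then $N(\lambda_i)=\C_N(L_i)$, and $\psi_{\lambda_i}$ has degree $2$. Since $G(\lambda_i)N=G$, the group $G(\lambda_i)$ acts irreducibly on the four-group $\C_N(L_i)/L_i$. So every subgroup giving a linear reduction of $T(\lambda_i)$ lies in $L_i$, and $T(\lambda_i)$ is a linear limit. A subtriple covering conjugates of all three limits would have a character of degree $2$. But its normal subgroup would lie in the abelian group $\bigcap_i\C_N(L_i)=\Z(N)$.
\end{proof}

\section{Shoda limits}\label{Shoda}

For linear characters $\lambda$ and $\mu$ of subgroups of $G$, the product $e_\lambda e_\mu$ is non-zero exactly when $\lambda$ and $\mu$ agree on the intersection of their domains. So a linear character $\lambda$ under $\psi$ is a Shoda character for $T$ exactly when $e_\lambda$ is $G$-separated. In that case Lemma \ref{Sep}(c) shows that $e_\lambda V$ affords the only irreducible character of $N(\lambda)$ over $\lambda$ and under $\psi$, and that this character induces $\psi$. Thus $T(\lambda)=T(e_\lambda)$ is defined, as we claimed in the introduction.

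\begin{lemma}\label{ShodaLem}
If\/ $T'$ is reached from $T$ by successive reductions by Shoda characters, then $e=e_{\zeta^{(T')}}$ is $G$-separated and $T'=T(e)$.
\end{lemma}
\begin{proof}
This is clear for $T'=T$. Assume it for $T'$, and let $T''=T'(\lambda)$, where $\lambda\in\Lin(L)$ is a Shoda character for $T'$. By Lemma \ref{Sep}, $d=ee_\lambda$ is $G$-separated and $T(d)=T''$. If $\sigma\in\Z(T')$, then $d\sigma d=\zeta^{(T')}(\sigma)d\ne0$, and so $\sigma\in G''$. Hence $\Z(T')$ and $L$ are normal subgroups of $G''$ inside $N''$. They carry the $G''$-invariant linear characters $\zeta^{(T')}$ and $\lambda$, which lie under $\psi''$. So $\zeta^{(T'')}$ extends both, and $e_{\zeta^{(T'')}}=de_{\zeta^{(T'')}}$. Lemma \ref{Sep}(b) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $T'$ and $T''$ be Shoda limits, and put $e=e_{\zeta^{(T')}}$ and $f=e_{\zeta^{(T'')}}$. By Lemmas \ref{ShodaLem} and \ref{Link}(a), we may conjugate $T''$ so that $eV$ is not orthogonal to $fV$. Then $efe$ acts non-trivially on $V$.

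The element $f|_{G'}$ is a positive multiple of $e_\mu$, where $\mu$ is the restriction of $\zeta^{(T'')}$ to $G'\cap\Z(T'')$. So $efe$ is a positive multiple of $e_\mu e$. Hence $\mu$ agrees with the $G'$-invariant character $\zeta^{(T')}$ wherever both are defined. They therefore have a common linear extension $\lambda$ to $(G'\cap\Z(T''))\Z(T')$, and
\[ u(e,f)=e_\mu e=e_\lambda . \]

Since $0\ne e_\lambda V\subseteq eV$, the character $\lambda$ lies under $\psi'$. Both $G'\cap G''$ and $\Z(T')$ centralize $e_\lambda$. So Lemma \ref{Butterfly}, with $A=\Z(T')$, shows that $\lambda$ is a Shoda character for $T'$ with stabilizer $(G'\cap G'')\Z(T')$. As $T'$ is a Shoda limit, this stabilizer is $G'$. By symmetry $G''=(G'\cap G'')\Z(T'')$. Lemma \ref{Link}(b,c) gives the first statement.

Now let $G=N$. The character in any Shoda limit induces $\psi$, so $\psi$ is monomial if that character is linear. Conversely, let $\psi=\lambda^G$ with $\lambda\in\Lin(L)$. By Mackey's formula, $\lambda$ and $\lambda^\sigma$ differ on $L\cap L^\sigma$ for all $\sigma\notin L$. So $\lambda$ is a Shoda character, and $T(\lambda)=(L,L,\lambda)$ is a Shoda limit. Linked triples have characters of equal degree, so every Shoda limit has a linear character.
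\end{proof}

\section{Formations}\label{Form}

The \emph{automizer} of a chief factor $U$ of a group $X$ is $X/\C_X(U)$. Assign a formation $\mf(J)$, possibly empty, to each simple group $J$. The associated \emph{Baer formation} consists of the groups in which every chief factor isomorphic to a power of $J$ has its automizer in $\mf(J)$, for all $J$. It is a formation; see \cite[IV.4]{DH}.

Throughout this section $\mX$ is as in Theorem B, and is defined by $\mf$. Since $\mX$ contains the abelian groups, each $\mf(C_p)$ contains the trivial group. In a quasinilpotent group the abelian chief factors are central, and each non-abelian chief factor is simple and isomorphic to its own automizer. So the quasinilpotent groups in $\mX$ form the class $\mQ_\cS$, where $\cS$ consists of the non-abelian simple groups in $\mX$.

In Theorem B, (iii) implies (i) by the Main Theorem, and (i) clearly implies (ii). Say that $\mX$ \emph{fails} if some triple has two inequivalent $\mX$-limits. We must show that $\mX$ fails if it contains a group which is not quasinilpotent. We have one criterion for each of the two invariants in \eqref{Invts}.

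\begin{lemma}\label{Twist}
Let $K<Y$ be normal subgroups of a group $\Gamma$, with $[Y:K]=q$ prime. Let $\eta\in\Irr(Y)$ be irreducible on $K$, with $\Z(\eta)\le K$. Suppose that $(\Gamma,Y,\eta)$ has no proper reduction. If\/ $Y\in\mX$, then $\mX$ fails.
\end{lemma}
\begin{proof}
Note that $\eta$ is $\Gamma$-invariant. Put $\Lambda=\Lin(Y/K)$. Let $Z$ be the group of complex $q$-th roots of unity, and let $\zeta\colon Z\to\CC^\times$ be inclusion. Let $Y$ act on $M=\Lambda\times Z$ by $(\epsilon,z)^y=(\epsilon,\epsilon(y)z)$, and put $N=M\rtimes Y$. The group $\Gamma$ acts on $N$, by conjugation on $Y$ and $\Lambda$ and trivially on $Z$. Put $G=N\rtimes\Gamma$. Both $M$ and $L=Z\times Y$ are normal in $G$.

The $\Lambda$-conjugates of $\theta=\zeta\times\eta$ are the characters $\zeta\times\epsilon\eta$. They are distinct by Gallagher's theorem. So $\psi=\theta^N$ is irreducible, and $T=(G,N,\psi)$ has the $\mX$-reduction $T(\theta)=(L\Gamma,L,\theta)$.

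Let $J\le L$ be normal in $L\Gamma$. Then $JZ=Z\times J_0$, where $J_0\le Y$ is $\Gamma$-invariant. So the invariant character $\theta$ is homogeneous on $JZ$, and hence on $J$. Thus $T(\theta)$ is an $\mX$-limit. Its center has index $[Y:\Z(\eta)]$ in $L$.

Now let $\mu\in\Lin(M)$ lie under $\psi$. It extends $\zeta$, so $N(\mu)=M\times K$. The center of $T(\mu)$ contains $M\times\Z(\eta)$. By Lemma \ref{OneStep}, every $\mX$-limit $T''$ of $T(\mu)$ satisfies
\[ [N'':\Z(T'')]\le[K:\Z(\eta)]<[Y:\Z(\eta)]. \]
So $T''$ is not equivalent to $T(\theta)$, by \eqref{Invts}.
\end{proof}

\begin{lemma}\label{Move}
Let $T=(G,N,\psi)$ with $N\in\mX$. Suppose that $T(\nu)$ is an $\mX$-irreducible reduction of\/ $T$, and that $\psi_\nu$ is not $G(\nu)$-invariant. Then $\mX$ fails.
\end{lemma}
\begin{proof}
Since $N\in\mX$, both $T(\nu)$ and $T(\psi)$ are $\mX$-reductions. Any $\mX$-limit $T''$ of $T(\psi)$ has $G''N\le G(\psi)$. But $G(\nu)\not\le G(\psi)$, because an element fixing $\nu$ and $\psi$ fixes $\psi_\nu$. Apply \eqref{Invts}.
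\end{proof}

We also need a familiar group of operators.

\begin{lemma}\label{Heis}
Let $p\ne q$ be primes. There is a group $\Gamma=P_1\rtimes R$ with the following properties.
\begin{itemize}
\item[(a)] $P_1$ is a $p$-group, and $P_1/\Z(P_1)$ is elementary abelian.
\item[(b)] $R$ has a cyclic subgroup $\Delta$ of index $2$, inverted by an element $w\in R-\Delta$. This $\Delta$ has a subgroup $C$ of order $q$, acting non-trivially on $P_1/\Z(P_1)$.
\item[(c)] The only normal subgroups of\/ $\Gamma$ between $\Z(P_1)$ and $Y=P_1C$ are $\Z(P_1)$, $P_1$ and $Y$.
\item[(d)] Some faithful $\Gamma$-invariant $\eta\in\Irr(Y)$ is irreducible on $P_1$ and has $\Z(\eta)=\Z(P_1)$.
\end{itemize}
Consequently $(\Gamma,Y,\eta)$ has no proper reduction.
\end{lemma}
\begin{proof}
Choose a finite field $k$ of characteristic $p$ such that $|k|>4$ and $q$ divides $|k|-1$. Let $\chi$ be a non-trivial character of its additive group. We work with operators on the space of functions $h\colon k\to\CC$.

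Let $P_1$ consist of the operators sending $h$ to $x\mapsto z\chi(bx)h(x+a)$, where $a,b\in k$ and $z^p=1$. This Heisenberg group is irreducible, and $P_1/\Z(P_1)\cong k\oplus k$. It is normalized by the operators
\[ (\delta_th)(x)=h(tx)\quad(t\in k^\times),\qquad (wh)(x)=|k|^{-1/2}\sum_{y\in k}\chi(xy)h(y). \]
These satisfy $w^2=\delta_{-1}$ and $w\delta_t=\delta_{1/t}w$. Put $\Delta=\{\delta_t\}$ and $R=\Delta\langle w\rangle$.

The element $\delta_t$ acts on the two summands of $k\oplus k$ as $t$ and $t^{-1}$, while $w$ exchanges the summands. So $R$ acts faithfully on $k\oplus k$. The summands are simple $\mathbb F_p\Delta$-modules. If they were isomorphic, then $|k|-1$ would divide $p^i+1$ for some $p^i<|k|$, which is impossible for $|k|>4$. Hence $R$ acts irreducibly on $k\oplus k$.

A normal subgroup meeting $P_1$ in $\Z(P_1)$ centralizes $k\oplus k$, and so lies in $P_1$. This proves (c). For (d), take the natural character of $Y$. Finally, if $J\le Y$ is normal in $\Gamma$, then (c) and (d) show that $\eta$ is homogeneous on $J\Z(P_1)$, and hence on $J$.
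\end{proof}

\begin{proof}[Proof of Theorem B]
We assume that $\mX$ does not fail, and prove in three steps that its members are quasinilpotent.

\begin{step}\label{SAb}
Every abelian chief factor of a group in $\mX$ is central.
\end{step}
\begin{proof}
Suppose that $X\in\mX$ has a non-central chief factor $U$ which is a $p$-group. Let $S$ be a minimal non-trivial subnormal subgroup of $X/\C_X(U)$. Then $S$ is simple, and its inverse image in $X$ lies in $\mX$. By Clifford's theorem $U$ is a faithful semisimple $S$-module. So that inverse image has a $p$-chief factor with automizer $S$. Hence $S\in\mf(C_p)$ and $S\in\mX$, and $S\not\cong C_p$.

Suppose that $C_q\in\mf(C_p)$ for some prime $q\ne p$. Then the group $Y$ of Lemma \ref{Heis} lies in $\mX$. Lemma \ref{Twist}, with $K=P_1$, shows that $\mX$ fails. So there is no such $q$. In particular $S$ is non-abelian. By Burnside's $p^aq^b$ theorem, it has an element $c$ of odd prime order $q\ne p$. Take the objects of Lemma \ref{Heis} for this $q$.

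Let $R$ act on $S\times S$, with $\Delta$ acting trivially and $w$ exchanging the factors. Put
\[ B=(S\times S)\rtimes R\qquad\text{and}\qquad B_0=\langle(c,c^{-1})\rangle\rtimes R. \]
Since $R$ acts on $\langle(c,c^{-1})\rangle$ as it does on $C$, there is a homomorphism $B_0\to R$ which is the identity on $R$ and sends $(c,c^{-1})$ to a generator of $C$. So $B_0$ acts on $P_1$.

Form the twisted wreath product $G=P\rtimes B$. Here $P$ is the direct product of $[B:B_0]$ copies of $P_1$, permuted transitively by $B$. The first copy has stabilizer $B_0$, which acts on it as above. Put $N=P(S\times S)$. The chief factors of $N$ inside $P$ are centralized by $P$, so their automizers are quotients of $S\times S\in\mf(C_p)$. As $S\times S\in\mX$, it follows that $N\in\mX$.

Let $\nu\in\Irr(P)$ be $\eta_{P_1}$ on the first copy and trivial on the others. Then $G(\nu)=PB_0$. There is a natural epimorphism $G(\nu)\to\Gamma$ which sends $N(\nu)$ onto $Y$. Choose a non-trivial $\epsilon\in\Lin(Y/P_1)$. Inflate $\epsilon\eta$ to $N(\nu)$ and induce it to $\psi\in\Irr(N)$. Since $q$ is odd, $(\epsilon\eta)^w=\epsilon^{-1}\eta\ne\epsilon\eta$. So $\psi_\nu$ is not $G(\nu)$-invariant.

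Put $T=(G,N,\psi)$. Let $L\le N(\nu)$ be normal in $G(\nu)$, with image $J$ in $Y$, and let $\theta\in\Irr(L)$ lie under $\psi_\nu$. If $J\le P_1$, then $(\epsilon\eta)_J=\eta_J$, and so $\theta$ is $G(\nu)$-invariant. Otherwise $J\Z(P_1)=Y$. Then $\theta$ is the inflation of $(\epsilon\eta)_J$, and $L/\Ker(\theta)$ maps onto $Y/\Z(P_1)$. That group has a $p$-chief factor with automizer $C_q$, so $L/\Ker(\theta)\notin\mX$. Thus $T(\nu)$ is $\mX$-irreducible, and $\mX$ fails by Lemma \ref{Move}.
\end{proof}

The remaining steps use the following remark. Let a $q$-element $x$ normalize a non-solvable group $K$, and suppose that $q$ divides $|K|$ or that $x$ has order $q$. Then $x$ centralizes a non-trivial element of $K$. In the first case this is Sylow theory. In the second it is Thompson's theorem on fixed-point-free automorphisms. By Brauer's permutation lemma, $x$ therefore fixes a non-trivial irreducible character of $K$.

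\begin{step}\label{SSolv}
If $X\in\mX$ and $X/\F^*(X)$ is solvable, then $X$ is quasinilpotent.
\end{step}
\begin{proof}
Suppose not. Passing to a subnormal subgroup, we may assume that $[X:\F^*(X)]=q$ is prime. Then $X$ induces a non-inner automorphism on some chief factor, which is non-abelian by Step \ref{SAb}. Let $Y\in\mX$ be the automizer of this factor, and let $K$ be its group of inner automorphisms. Then $[Y:K]=q$, and the only normal subgroups of $Y$ are $1$, $K$ and $Y$.

Apply the remark to a $q$-element of $Y-K$. It gives a non-trivial $Y$-invariant character in $\Irr(K)$. This character is non-linear, and it extends to some $\eta\in\Irr(Y)$. So $\Z(\eta)=1$. Lemma \ref{Twist}, with $\Gamma=Y$, shows that $\mX$ fails.
\end{proof}

\begin{step}\label{SAll}
Every group in $\mX$ is quasinilpotent.
\end{step}
\begin{proof}
Let $X$ be a counterexample of least order. By Step \ref{SAb} it induces a non-inner automorphism on some non-abelian chief factor. By minimality $X$ is the automizer of that factor. So $X$ has a non-abelian minimal normal subgroup $K=\F^*(X)<X$ with $\C_X(K)=1$. Every proper normal subgroup of $X$ is quasinilpotent, and so lies in $K$. Hence $S=X/K$ is simple. It is non-abelian by Step \ref{SSolv}.

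By the Schreier conjecture $K$ is not simple. So $S$ permutes the simple factors of $K$ faithfully. By the odd order theorem there is a $2$-element $x\in X$ whose image in $S$ is an involution. Write $K=K_1\times\dots\times K_m$, where the $K_i$ are the products of the $\langle x\rangle$-orbits of simple factors. Each $K_i$ has even order, so the remark gives a non-trivial $x$-invariant $\kappa_i\in\Irr(K_i)$. It is faithful on $K_i$, since $x$ is transitive on the simple factors of $K_i$.

Regard each $\kappa_i$ as a character of $K$, and let $H\le S$ be their common stabilizer. Then $H$ contains $xK$. It preserves each $\langle x\rangle$-orbit of simple factors, and these orbits have length at most $2$. So $H$ is a non-trivial $2$-group.

The subdirect product
\[ L=\{(x_1,\dots,x_{2m})\in X^{2m}\mid x_1K=\dots=x_{2m}K\} \]
lies in $\mX$. Put $P=K^{2m}$ and
\[ \nu=\kappa_1\times\bar\kappa_1\times\dots\times\kappa_m\times\bar\kappa_m\in\Irr(P). \]
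Then $L(\nu)/P\cong H$.

Each $\kappa_i$ extends to a projective representation of the inverse image of $H$ in $X$, with a factor set inflated from $H$ \cite[Chapter 11]{Isa}. The contragredient representation extends $\bar\kappa_i$ and has the inverse factor set. Tensoring all of these shows that $\nu$ extends to $L(\nu)$. Since $H$ has a non-trivial linear character, there are two different extensions $\eta_1$ and $\eta_2$. Put
\[ T=(L\wr C_2,\ L\times L,\ \eta_1^L\times\eta_2^L). \]
This triple has the reduction
\[ T'=T(\nu\times\nu)=(L(\nu)\wr C_2,\ L(\nu)\times L(\nu),\ \eta_1\times\eta_2), \]
whose character is not invariant. By Lemma \ref{Move}, we reach a contradiction once we show that $T'$ is $\mX$-irreducible.

Put $P_0=\Ker(\nu)$. Suppose that $(x_1,\dots,x_{2m})\in L(\nu)$ centralizes $P/P_0$. Then $x_{2i-1}$ centralizes $K_i$ for each $i$. So $x_1$ induces an inner automorphism on each $K_i$, and hence on $K$. Therefore $x_1\in K$, and our element lies in $P$. It follows that $P/P_0$ has trivial centralizer in $L(\nu)/P_0$. Hence $\Ker(T')=P_0\times P_0$, and $\F^*(N'/\Ker(T'))$ is the image of $P\times P$. The quotient by this image is a $2$-group.

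Let $J$ be a normal subgroup giving an $\mX$-reduction of $T'$. By \eqref{Xred} its image modulo $\Ker(T')$ lies in $\mX$. That image is quasinilpotent by Step \ref{SSolv}. So $J\le P\times P$. Then $J$ is a direct factor of $P\times P$, and the invariant character $\nu\times\nu$ is homogeneous on $J$. Thus the reduction is not proper.
\end{proof}

By Step \ref{SAll} and the remarks at the beginning of this section, $\mX=\mQ_\cS$. So (ii) implies (iii), and Theorem B is proved.
\end{proof}

\end{document}
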